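\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\mirror}[1]{\overleftarrow{#1}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\e}{\operatorname{e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Reversible almost primes without the large sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mirror{a}$ be the integer obtained by reading the binary digits
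of $a$ backwards. Dartyge, Martin, Rivat, Shparlinski and Swaenepoel
proved that, for $0<\gamma<1/(2\beta_2)=0.117\ldots$, the number of odd
$n$-bit integers $a$ such that $a\mirror{a}$ has no prime factor below
$2^{\gamma n}$ is of order $2^n/n^2$. We give a short proof in the same
range. The level of distribution $1/2$ required by the sieve is
obtained from the divisor bound, the inequality of arithmetic and
geometric means, and a count of binary words with few ones. Their
theorem on squarefree integers also follows, and a variant of the
argument gives a level slightly larger than $1/2$.
\end{abstract}

\keywords{almost primes, squarefree numbers, reversed binary
expansions, level of distribution}
\subjclass[2020]{11A63, 11N05, 11N36}

\maketitle

\tableofcontents

\section*{Notations}

The symbols $O$, $\ll$, $\gg$ and $\asymp$ have their usual meaning,
and the implied constants are absolute unless a subscript says
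otherwise. We write $\e(x)=\exp(2\pi i x)$, and $\norm{x}$ for the
distance from $x$ to $\Z$. The indicator of a statement $\mathsf P$ is
$\one_{\mathsf P}$. Primes are denoted by $p$, the least common
multiple of $q$ and $r$ by $[q,r]$, and $\mu$, $\tau$, $\omega$,
$\Omega$ are the standard arithmetic functions. The denominator of a
rational number is taken in lowest terms.

We put $\tau_n=\max_{d\le 2^n}\tau(d)$ and use the elementary bounds
\begin{equation}\label{eq:divisor}
 \tau(d)\ll_\varepsilon d^{\varepsilon},\qquad
 \tau_n\ll_\varepsilon 2^{\varepsilon n},\qquad
 \sum_{d\le 2^n}\frac{\tau(d)^2}{d}\ll n^4,
\end{equation}
where $\varepsilon>0$ is arbitrary.

\section{Introduction}

\subsection{Motivation and set-up}

Much is now known about primes whose digits are constrained, for
instance through the work of Mauduit and Rivat~\cite{MR} and of
Maynard~\cite{May}. Questions involving the reversal of digits have
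proved harder. Almost prime palindromes were found by Col~\cite{Col},
and Tuxanidy and Panario~\cite{TP} showed that six prime factors
suffice in every base. The sieve-theoretic study of an integer together
with its reverse was begun by Dartyge, Martin, Rivat, Shparlinski and
Swaenepoel~\cite{DMRSS}. Since then, Bhowmik and Suzuki~\cite{BS} and
Dartyge, Rivat and Swaenepoel~\cite{DRS} have studied the reverses of
primes in arithmetic progressions. The second of these papers produces
primes whose binary reverse has at most $228$ prime factors.

Our purpose is to give a simpler proof of the main theorem
of~\cite{DMRSS}. For $n\ge3$, let $\cB_n$ be the set of the $2^{n-2}$
odd integers in $[2^{n-1},2^n)$. The reverse of an $n$-bit integer
$a=\sum_{j=0}^{n-1}\varepsilon_j2^j$ is
\[
 \mirror{a}=\sum_{j=0}^{n-1}\varepsilon_j2^{n-1-j}.
\]
Reversal is an involution of $\cB_n$. Since $2\equiv-1\bmod 3$, we have
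\begin{equation}\label{eq:three}
 3\mid a\iff 3\mid\mirror{a}.
\end{equation}
Whenever $a$ appears under $\PP$ or $\EE$, it is chosen uniformly at
random from $\cB_n$.

\subsection{Main results}

\subsubsection{Reversible primes}

Let $\varTheta(n,z)$ count the $a\in\cB_n$ for which $a\mirror{a}$ has
no prime factor less than $z$. Let $\beta_2=4.2664\ldots$ be the
sifting limit of the Diamond--Halberstam--Richert sieve in dimension
two. The following statement is~\cite[Theorem~1.1]{DMRSS}.

\begin{theorem}\label{thm:main}
If $0<\gamma<1/(2\beta_2)$ and $n$ is large enough in terms of
$\gamma$, then
\[
 \varTheta(n,2^{\gamma n})\asymp_\gamma\frac{2^n}{n^2}.
\]
\end{theorem}

Take $\gamma=1/9$. Every $n$-bit prime with a prime reverse is counted
by $\varTheta(n,2^{n/9})$, and an integer below $2^n$ with no prime
factor below $2^{n/9}$ has at most eight prime factors. This gives the
two corollaries drawn in~\cite{DMRSS}.

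\begin{cor}
There are $O(2^n/n^2)$ primes with $n$ bits whose reverse is prime. For
large $n$, there are $\gg 2^n/n^2$ integers $a\in\cB_n$ with
$\Omega(a)\le8$ and $\Omega(\mirror{a})\le 8$.
\end{cor}

\subsubsection{Reversible squarefree integers}

Let $Q(n)$ count the $a\in\cB_n$ for which $a$ and $\mirror{a}$ are
squarefree, and let $\widetilde Q(n)$ be the same count over all
$n$-bit integers. We also recover~\cite[Theorem~1.4]{DMRSS}.

\begin{theorem}\label{thm:sqf}
With $c=1/20$, we have
\[
 \frac{Q(n)}{2^{n-2}}=\frac{66}{\pi^4}+O\bigl(e^{-c\sqrt n}\bigr),
 \qquad
 \frac{\widetilde Q(n)}{2^{n-1}}
 =\frac{99}{2\pi^4}+O\bigl(e^{-c\sqrt n}\bigr).
\]
\end{theorem}

\subsection{Our approach to estimate $\varTheta(n,z)$}

As in~\cite{DMRSS}, we sift the sequence $(a\mirror{a})_{a\in\cB_n}$.
Apart from~\eqref{eq:divisor} and Mertens' formula, the only result we
quote is the general sieve that defines $\beta_2$; see~\cite{DHR}
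or~\cite[Theorem~9.1]{DH}.

\begin{lemma}\label{lem:sieve}
There are functions $h^\pm:[1,\infty)\to[0,\infty)$, with $h^-(u)>0$
for $u>\beta_2$, that have the following property. Let $\mathscr A$ be
a finite sequence of integers, let $X>0$, and let $g$ be multiplicative
with $0\le g(p)<1$ for $p>2$. Put $P(z)=\prod_{2<p<z}p$ and
$V(z)=\prod_{2<p<z}(1-g(p))$, and assume that
\begin{equation}\label{eq:dim}
 \frac{V(w)}{V(w')}\le\Bigl(\frac{\log w'}{\log w}\Bigr)^2
 \Bigl(1+\frac{C}{\log w}\Bigr)\qquad(2\le w\le w').
\end{equation}
Write $g(d)X+R(d)$ for the number of terms of $\mathscr A$ divisible by
$d$. For fixed $u\ge1$ and $z\to\infty$, the number $S$ of terms
coprime to $P(z)$ satisfies
\[
 (h^-(u)+o(1))XV(z)-O(R)\le S\le(h^+(u)+o(1))XV(z)+O(R),
\]
where $R=\sum_{d\mid P(z),\,d<z^u}4^{\omega(d)}|R(d)|$. The terms
$o(1)$ and the implied constants are uniform for given $u$ and $C$.
\end{lemma}

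The difficulty lies in bounding $R$. For odd $q$ and $r$, put
\[
 E_n(q,r)=\PP\bigl(q\mid a,\ r\mid\mirror{a}\bigr)
 -\frac{\gcd(q,r,3)}{qr}.
\]

\begin{lemma}\label{lem:level}
For $0<\xi<1/2$, we have
\[
 \sum_{\substack{q,r\ \mathrm{odd}\\ [q,r]\le2^{\xi n}}}
 \tau([q,r])^2\,|E_n(q,r)|\ll_\xi e^{-\sqrt n/20}.
\]
\end{lemma}

The corresponding estimate, \cite[Lemma~1.5]{DMRSS}, is proved there by
factoring each modulus into four parts and splitting three of them
dyadically. The exponential sum is cut into four blocks, which are
treated by the large sieve and by a generalized Sobolev--Gallagher
inequality, the latter requiring integral bounds for an auxiliary
product and its derivative. None of these steps is needed here. We use
two observations about
\[
 F_n(\alpha,\vartheta)=\EE\,\e(\alpha a+\vartheta\mirror{a}).
\]

First, $|F_n|^{2\xi}$ is at most an average of squares of partial
products, each involving about $\xi n$ digits. Summing such a square
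over all frequencies and all pairs of moduli merely counts the divisors
of two integers. Because $2\xi<1$, this disposes of all frequencies at
which $F_n$ is exponentially small. Second, the remaining frequencies
are coded by binary words with few ones. They are so rare that a
pointwise bound suffices for them.

The product formula and the pointwise bound below are essentially
\cite[Lemmas~2.3, 2.6 and~2.8]{DMRSS}, where the elimination of one
variable is credited to Col~\cite{Col}. We reprove what we use. The
other ingredients have antecedents in different settings. Summing
congruences between two elements over the modulus is the principle of
Gallagher's larger sieve~\cite{Gal}. Products of cosines are compared
with characteristic functions of lazier random walks in~\cite{KKS,BVW}.
Exceptional frequencies are separated from generic ones in~\cite{May},
and counting them through their digits is in the spirit of the
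Erd\H{o}s--Kahane argument~\cite{PSS}; see also~\cite{BC}.

Theorem~\ref{thm:main} is proved in Sections~\ref{sec:F},
\ref{sec:level} and~\ref{sec:mainproof}. Section~\ref{sec:beyond} is a
supplement, in which we slightly enlarge the range of $\gamma$.

\section{Study of $F_n(\alpha,\vartheta)$}\label{sec:F}

\subsection{Product formula}

The digits $\varepsilon_1,\ldots,\varepsilon_{n-2}$ of a random
$a\in\cB_n$ are independent and uniform, so
\begin{equation}\label{eq:product}
 |F_n(\alpha,\vartheta)|=\prod_{j=1}^{n-2}c_j,\qquad
 c_j=|\cos\pi x_j|,\qquad x_j=2^j\alpha+2^{n-1-j}\vartheta.
\end{equation}
Also $F_n(\alpha,\vartheta)=F_n(\vartheta,\alpha)$, since reversal is
an involution.

\subsection{An average of $F_n$}

For a function $G$ of $(\alpha,\vartheta)$, write
\[
 \cS_D(G)=\sum_{[q,r]\le D}\frac1{qr}\sum_{h=0}^{q-1}\sum_{k=0}^{r-1}
 G\Bigl(\frac hq,\frac kr\Bigr).
\]
For $I\subseteq\{1,\ldots,n-2\}$, let $G_I=\prod_{j\in I}c_j^2$.

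\begin{lemma}\label{lem:divisors}
For $1\le D\le2^n$, we have $\cS_D(G_I)\le(1+2^{-|I|}D)\,\tau_n^2$.
\end{lemma}

\begin{proof}
Let $\sigma_j$, $j\in I$, be independent random variables taking the
values $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$, and put
\[
 A=\sum_{j\in I}\sigma_j2^j,\qquad B=\sum_{j\in I}\sigma_j2^{n-1-j}.
\]
As $c_j^2=\EE\,\e(\sigma_jx_j)$, we have
$G_I(\alpha,\vartheta)=\EE\,\e(\alpha A+\vartheta B)$. By
orthogonality,
\[
 \cS_D(G_I)=\EE\,\bigl|\{(q,r):\ [q,r]\le D,\ q\mid A,\ r\mid B\}\bigr|.
\]
With probability $2^{-|I|}$ all the $\sigma_j$ vanish, and then there
are at most $\sum_{d\le D}\tau(d)^2\le D\tau_n^2$ pairs. Otherwise $A$
and $B$ are nonempty signed sums of distinct powers of $2$, so
$0<|A|,|B|<2^n$ and there are at most $\tau_n^2$ pairs.
\end{proof}

\begin{lemma}\label{lem:moment}
If $0<\xi<1/2$, $D=2^{\xi n}$ and $\xi(n-2)\ge1$, then
\[
 \cS_D\bigl(|F_n|^{2\xi}\bigr)\le5\tau_n^2.
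\]
\end{lemma}

\begin{proof}
Put $\ell=\lfloor\xi(n-2)\rfloor$, so that $D\le4\cdot2^\ell$. Arrange
$1,\ldots,n-2$ on a circle, and let $I$ run over the $n-2$ arcs with
$\ell$ elements. Each $j$ lies in exactly $\ell$ arcs. Since
$|F_n|\le1$, the inequality of arithmetic and geometric means gives
\[
 |F_n|^{2\xi}\le|F_n|^{2\ell/(n-2)}
 =\prod_IG_I^{1/(n-2)}\le\frac1{n-2}\sum_IG_I.
\]
Now apply Lemma~\ref{lem:divisors} to each arc.
\end{proof}

\subsection{Large values of $F_n$}

We attach to $t\in\mathbb R/\Z$ the binary sequence
$b_j(t)=\one_{\norm{2^jt}\ge1/4}$, $j\ge0$, and put
\[
 N(t)=b_0(t)+\cdots+b_{n-1}(t),\qquad \rho=\sqrt{\cos(\pi/12)}<1.
\]

\begin{lemma}\label{lem:pointwise}
We have
$|F_n(\alpha,\vartheta)|\ll\rho^{\max\{N(3\alpha),N(3\vartheta)\}}$.
\end{lemma}

\begin{proof}
For $1\le j\le n-3$ we have $2x_{j+1}-x_j=3\cdot2^j\alpha$. If
$b_j(3\alpha)=1$, then one of $\norm{x_j}$, $\norm{x_{j+1}}$ is at
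least $1/12$, so $c_jc_{j+1}\le\rho^2$. Hence
\[
 |F_n(\alpha,\vartheta)|^2\le\prod_{j=1}^{n-3}c_jc_{j+1}
 \le\rho^{2(N(3\alpha)-3)}.
\]
The same bound holds with $N(3\vartheta)$, by symmetry.
\end{proof}

For an integer $m\ge1$, let $\cF_m$ be the set of $t\in\Q/\Z$ whose
denominator is odd and at most $2^m$. It is stable under multiplication
by integers.

\begin{lemma}\label{lem:words}
\begin{enumerate}
\item[(i)] An element $t\in\cF_m$ is determined up to sign by the
values of $b_j(t)$ on any given block of $2m$ consecutive indices.
\item[(ii)] If $m\le n/2$, every nonzero $t\in\cF_m$ has
$N(t)\ge n/(4m)$.
\item[(iii)] If $m\le n/2$, at most $n2^{m/4}$ elements $t\in\cF_m$
have $N(t)\le n/200$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $\norm{2^{j+1}t}$ equals $2\norm{2^jt}$ if $b_j(t)=0$, and
$1-2\norm{2^jt}$ if $b_j(t)=1$. So the distance between $\norm{2^jt}$
and $\norm{2^jt'}$ doubles at each step with $b_j(t)=b_j(t')$, while it
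never exceeds $1/2$. If the sequences of $t,t'\in\cF_m$ agree for
$i\le j<i+2m$, it follows that
\[
 \bigl|\norm{2^it}-\norm{2^it'}\bigr|\le2^{-2m-1}.
\]
The left side is a fraction with denominator at most $2^{2m}$, so it
vanishes. Thus $2^it=\pm2^it'$ in $\Q/\Z$, and $t=\pm t'$ because the
denominators are odd. This proves (i).

For $m\le n/2$, fix $K=\lfloor n/(2m)\rfloor\ge n/(4m)$ disjoint blocks
of length $2m$ in $\{0,\ldots,n-1\}$. By (i) with $t'=0$, the sequence
of a nonzero $t\in\cF_m$ has a one in every block, which gives (ii).

If $N(t)\le n/200$, some block contains at most $n/(200K)\le m/50$
ones. The number of binary words of length $2m$ with so few ones is
\begin{equation}\label{eq:binomial}
 \sum_{i\le m/50}\binom{2m}{i}
 \le32^{m/50}\Bigl(1+\frac1{32}\Bigr)^{2m}\le2^{m/4}.
\end{equation}
By (i), the block and the word determine $t$ up to sign. There are
therefore at most $2K\cdot2^{m/4}\le n2^{m/4}$ possibilities for $t$.
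\end{proof}

\section{Proof of Lemma~\ref{lem:level}}\label{sec:level}

Put $D=2^{\xi n}$. We may assume that $n$ is large in terms of $\xi$.
For odd $q,r$, orthogonality gives
\[
 \PP\bigl(q\mid a,\ r\mid\mirror{a}\bigr)
 =\frac1{qr}\sum_{h=0}^{q-1}\sum_{k=0}^{r-1}
 F_n(\alpha,\vartheta),\qquad \alpha=\frac hq,\quad\vartheta=\frac kr.
\]
Let $q_0=\gcd(q,3)$ and $r_0=\gcd(r,3)$. The terms with
$3\alpha,3\vartheta\in\Z$ are those with $q_0\alpha,r_0\vartheta\in\Z$.
By orthogonality again and~\eqref{eq:three}, they contribute
\[
 \frac{q_0r_0}{qr}\,\PP\bigl(q_0\mid a,\ r_0\mid\mirror{a}\bigr)
 =\frac{q_0r_0}{qr\,[q_0,r_0]}+O(2^{-n})
 =\frac{\gcd(q,r,3)}{qr}+O(2^{-n}).
\]
Hence the sum in Lemma~\ref{lem:level} is at most
$S+O(\tau_n^4D2^{-n})$, where
\[
 S=\sum_{\substack{q,r\ \mathrm{odd}\\ [q,r]\le D}}
 \frac{\tau([q,r])^2}{qr}
 \sum_{\substack{0\le h<q,\ 0\le k<r\\ (3\alpha,3\vartheta)\notin\Z^2}}
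 |F_n(\alpha,\vartheta)|.
\]
Write $S=S_1+S_2$, where $S_2$ collects the terms with
\begin{equation}\label{eq:exceptional}
 N(3\alpha)\le n/200\qquad\text{and}\qquad N(3\vartheta)\le n/200.
\end{equation}

In $S_1$ we have $|F_n|\ll\rho^{n/200}$ by Lemma~\ref{lem:pointwise}.
Lemma~\ref{lem:moment} therefore gives
\[
 S_1\ll\tau_n^2\,\rho^{(1-2\xi)n/200}\,\cS_D\bigl(|F_n|^{2\xi}\bigr)
 \ll\tau_n^4\,\rho^{(1-2\xi)n/200}.
\]
By~\eqref{eq:divisor}, both $S_1$ and $\tau_n^4D2^{-n}$ are
exponentially small in $n$.

In $S_2$ we group the pairs $(\alpha,\vartheta)$ according to the least
$m$ such that $\alpha,\vartheta\in\cF_m$. Then $m\le\xi n+1\le n/2$,
and the denominators $q_1,r_1$ of $\alpha,\vartheta$ satisfy
$q_1r_1\ge2^{m-1}$. A given pair occurs at most once for each $(q,r)$,
and only when $q_1\mid q$ and $r_1\mid r$. Using
$\tau([q,r])\le\tau(q)\tau(r)$ and~\eqref{eq:divisor}, we see that its
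total weight is at most
\[
 \frac{\tau(q_1)^2\tau(r_1)^2}{q_1r_1}
 \Bigl(\sum_{d\le D}\frac{\tau(d)^2}{d}\Bigr)^2\ll n^82^{-3m/4}.
\]
By~\eqref{eq:exceptional} and Lemma~\ref{lem:words}(iii), there are at
most $(3n2^{m/4})^2$ pairs for each $m$. For every one of them,
$3\alpha$ or $3\vartheta$ is a nonzero element of $\cF_m$, so
$|F_n|\ll\rho^{n/(4m)}$ by Lemmas~\ref{lem:pointwise}
and~\ref{lem:words}(ii). Consequently,
\[
 S_2\ll n^{10}\sum_{1\le m\le n/2}2^{-m/4}\rho^{n/(4m)}
 \ll n^{11}\exp\Bigl(-\tfrac12\sqrt{n\log2\,\log(1/\rho)}\Bigr),
\]
where the last step is the inequality of arithmetic and geometric means
in the exponent. Since
$\frac12\sqrt{\log2\,\log(1/\rho)}=0.054\ldots>1/20$, the lemma
follows. \qed

\section{Proofs of main results}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

Let $d$ be odd and squarefree. Then
\[
 \one_{d\mid a\mirror{a}}
 =\prod_{p\mid d}\bigl(\one_{p\mid a}+\one_{p\mid\mirror{a}}
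 -\one_{p\mid a}\one_{p\mid\mirror{a}}\bigr)
 =\sum_{[q,r]=d}\mu(\gcd(q,r))\,\one_{q\mid a}\one_{r\mid\mirror{a}}.
\]
Taking expectations, we obtain
\[
 \bigl|\PP(d\mid a\mirror{a})-g(d)\bigr|\le\sum_{[q,r]=d}|E_n(q,r)|,
 \qquad
 g(d)=\prod_{p\mid d}\Bigl(\frac2p-\frac{\gcd(p,3)}{p^2}\Bigr).
\]
Here $g(3)=1/3$ and $1-g(p)=(1-1/p)^2$ for $p\ge5$. Mertens' formula
gives~\eqref{eq:dim} with an absolute constant $C$, and
$V(z)\asymp(\log z)^{-2}$.

Fix $\xi$ with $\beta_2\gamma<\xi<1/2$, and apply Lemma~\ref{lem:sieve}
with
\[
 \mathscr A=(a\mirror{a})_{a\in\cB_n},\qquad X=2^{n-2},\qquad
 z=2^{\gamma n},\qquad u=\xi/\gamma>\beta_2.
\]
All terms of $\mathscr A$ are odd, so the sifted count is
$\varTheta(n,z)$. Since $4^{\omega(d)}=\tau(d)^2$ for squarefree $d$,
Lemma~\ref{lem:level} gives $R\ll_\gamma2^ne^{-\sqrt n/20}$. This is
negligible compared with $XV(z)\asymp_\gamma2^n/n^2$. As $h^-(u)>0$,
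both the upper and the lower bound follow. \qed

\subsection{Proof of Theorem~\ref{thm:sqf}}

Put $Y=2^{n/10}$ and $\lambda(a)=\sum_{d\le Y,\,d^2\mid a}\mu(d)$. Then
$|\lambda(a)|\le\tau_n$ on $\cB_n$, and
\[
 \EE\,|\mu^2(a)-\lambda(a)|\le\sum_{d>Y}\PP(d^2\mid a)\ll1/Y.
\]
The same holds with $\mirror{a}$ in place of $a$. Using
Lemma~\ref{lem:level} with $\xi=2/5$, we find
\begin{align*}
 \frac{Q(n)}{2^{n-2}}
 &=\EE\,\lambda(a)\lambda(\mirror{a})+O(\tau_n/Y)\\
 &=\sum_{\substack{d_1,d_2\le Y\\ d_1,d_2\ \mathrm{odd}}}
 \mu(d_1)\mu(d_2)\frac{\gcd(d_1,d_2,3)}{d_1^2d_2^2}
 +O\bigl(e^{-\sqrt n/20}\bigr).
\end{align*}
Up to $O(1/Y)$, the last sum equals
\[
 \Bigl(1-\frac29+\frac3{81}\Bigr)
 \prod_{p\ge5}\Bigl(1-\frac1{p^2}\Bigr)^2=\frac{66}{\pi^4}.
\]
Finally, an even squarefree $n$-bit integer has the form $2a$ with
$a\in\cB_{n-1}$, and its reverse is $\mirror{a}$. Hence
$\widetilde Q(n)=Q(n)+Q(n-1)$, which gives the second formula. \qed

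\section{Beyond the exponent $1/2$}\label{sec:beyond}

The inequality of means used in Lemma~\ref{lem:moment} is sharp only
when its terms are equal. For most frequencies the factors $c_j$ are
far from equal, and this can be exploited.

\begin{theorem}
There is an absolute constant $\eta>0$ such that Lemma~\ref{lem:level}
holds with $\xi=1/2+\eta$. Consequently, Theorem~\ref{thm:main} holds
for $0<\gamma<(1/2+\eta)/\beta_2$.
\end{theorem}

\begin{proof}
Let $J$ be the set of odd integers in $[1,n-3]$, and put
\[
 G=\prod_{j\in J}\frac{c_j^2+c_{j+1}^2}2.
\]
This is an average of products $G_I$ with $|I|=|J|\ge n/2-2$. So
Lemma~\ref{lem:divisors} gives $\cS_D(G)\ll2^{\eta n}\tau_n^2$ for
$D=2^{(1/2+\eta)n}$ and $0<\eta\le1/500$.

For $j\in J$, put $\delta_j=\bigl|\norm{x_j}-\norm{x_{j+1}}\bigr|$.
This equals one of the two numbers $\norm{x_{j+1}\pm x_j}$, and
\[
 x_{j+1}-x_j=2^j\alpha-2^{n-2-j}\vartheta,\qquad
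 x_{j+1}+x_j=3(2^j\alpha+2^{n-2-j}\vartheta).
\]
If $j,j+2\in J$, then for suitable independent choices of sign,
\[
 \norm{3(2^j\alpha\pm2^{n-2-j}\vartheta)}\le3\delta_j,\qquad
 \norm{3(2^{j+4}\alpha\pm2^{n-2-j}\vartheta)}\le12\delta_{j+2}.
\]
Eliminating $\vartheta$ bounds $\norm{45\cdot2^j\alpha}$ or
$\norm{51\cdot2^j\alpha}$ by $15\max\{\delta_j,\delta_{j+2}\}$. As
$765=17\cdot45=15\cdot51$, we get in both cases
\[
 \norm{765\cdot2^j\alpha}\le255\max\{\delta_j,\delta_{j+2}\}.
\]
The left side is at least $1/8$ if $b_j(765\alpha)=1$ or
$b_{j+1}(765\alpha)=1$. Thus $\delta_j\ge1/2040$ for at least
$N(765\alpha)/4-O(1)$ indices $j\in J$. For these indices
$|c_j-c_{j+1}|\gg1$, while for all $j\in J$ we have
\[
 c_jc_{j+1}\le\Bigl(1-\frac{(c_j-c_{j+1})^2}2\Bigr)
 \frac{c_j^2+c_{j+1}^2}2.
\]
We can therefore fix $\eta\in(0,1/500]$ so that
$|F_n|\ll2^{-2\eta n}G$ whenever $N(765\alpha)>n/200$.

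Now repeat Section~\ref{sec:level} with $765$ in place of $3$
in~\eqref{eq:exceptional}, and nowhere else in the definition of $S_1$
and $S_2$. By the bound just proved and the symmetry between $\alpha$
and $\vartheta$, we have $S_1\ll\tau_n^42^{-\eta n}$. In $S_2$, the
terms with $m\le n/2$ are bounded as before, there being at most
$(765n2^{m/4})^2$ pairs for each $m$.

It remains to treat $n/2<m\le(1/2+\eta)n+1$. For large $n$, the first
$2m$ terms of each of the sequences $b_j(765\alpha)$ and
$b_j(765\vartheta)$ contain at most $n/200+2\eta n+2\le m/50$ ones. By
Lemma~\ref{lem:words}(i) and~\eqref{eq:binomial}, there are
$O(2^{m/2})$ such pairs, each of weight $O(n^82^{-3m/4})$. Using
$|F_n|\le1$, their contribution summed over $m$ is $O(n^82^{-n/8})$.
This proves the first assertion. The second follows as in
Section~\ref{sec:mainproof}.
\end{proof}

\end{document}
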